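\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[bookmarks=true]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bo}{\mathbf o}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\newenvironment{proof}[2]{\par\medskip\noindent{\em Proof of #1 \ref{#2}.}}{\hfill\mbox{$\square$}\par\medskip}

\begin{document}

\title{Failure of spatial monotonicity for oriented percolation and the contact process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In one space dimension, the probability that the contact process or oriented percolation carries an infection from the origin to a given site decreases as that site moves away. It is shown that this can fail in every higher dimension, for translation invariant finite range models whose interaction is symmetric and decreasing in the direction considered. The counterexamples cover oriented site percolation, oriented bond percolation and the continuous time contact process. In high dimensions they include spread-out site percolation with a Euclidean ball as neighborhood, at all times $n\geq5$, and below, at and above the critical point. The nearest neighbor case remains open.
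\end{abstract}

\section{Introduction}\label{sec:intro}

The purpose of this paper is to show that a monotonicity theorem of Gray \cite{G} does not extend to finite range models in higher dimensions. The theorem says that for the contact process on $\Z$ started from the origin, the probability that $x$ is infected at a given time is nonincreasing in $|x|$. For oriented percolation it was proved by Andjel and Sued \cite{AS}. Andjel and Gray \cite{AG} deduced it from a comparison of leftmost and rightmost open paths, and explained how their argument covers oriented site percolation whenever the neighborhood is a symmetric interval of $\Z$.

Extreme paths exist only in planar models, but it is natural to expect the conclusion in all dimensions. For unoriented percolation on $\Z^d$ the corresponding statement is a well known conjecture \cite{LPS,KR}, and for the Ising model it is a theorem \cite{MM}. The negative results known to us concern graphs built for the purpose. The closest are the counterexamples to the bunkbed inequality, due to Hollom \cite{H} for site, hypergraph and directed percolation, to Gladkov, Pak and Zimin \cite{GPZ} for bond percolation, and to Przyby\l owski \cite{P} for acyclic directed graphs. Campos and de Lima \cite{CL} give a tree-like transitive graph on which connection probabilities are not monotone in the graph distance. None of these is a translation invariant model on $\Z^d$, and translation invariance is essential to the proof in \cite{AG}.

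We consider three models in $d$ space dimensions. In {\em oriented site percolation} with finite neighborhood $N\subset\Z^d$, there is an oriented edge from $(x,n)$ to $(x',n+1)$ whenever $x'-x\in N$. The sites $(x,n)$ are open independently with probability $p$, and a path is open if all its sites are open. We write $p_c(N)$ for the threshold for the existence of infinite open paths. In {\em oriented bond percolation} with kernel $J:\Z^d\to[0,1]$, the edges are open independently, the one from $(x,n)$ to $(x',n+1)$ with probability $J(x'-x)$. In both models $\tau_n(x)$ denotes the probability that there is an open path from $(0,0)$ to $(x,n)$. In the {\em contact process} with kernel $J:\Z^d\to[0,\infty)$, an infected site $x$ infects $x'$ at rate $J(x'-x)$ and recovers at rate $1$. Here $\tau_t(x)$ is the probability that $x$ is infected at time $t$, when only the origin is infected at time $0$. All kernels have finite support.

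Points of $\Z^d$ will be written as $(i,Y)$ with $i\in\Z$ and $Y\in\Z^{d-1}$. We call $J$ {\em unimodal} if $J(i,Y)$ is a nonincreasing function of $|i|$ for each $Y$. We call it {\em regular} if it is also invariant under all permutations and sign changes of the coordinates. The same words apply to $N$ through its indicator function. For a unimodal model the expected number of open paths to $(i,Y)$ is nonincreasing in $|i|$, because convolutions of symmetric unimodal functions on $\Z$ are symmetric and unimodal. The analogue of Gray's theorem would say the same of $\tau_n(i,Y)$.

Our main result is the following.

\begin{theorem}\label{t1}
There is a constant $p_0>0$ with the following property. For every $d\geq2$ there are a neighborhood $N\subset\Z^d$ with $p_c(N)<p_0$ and points $Y_n\in\Z^{d-1}$ such that oriented site percolation satisfies
\begin{equation}\label{emain}
\tau_n(1,Y_n)>\tau_n(0,Y_n)\qquad\mbox{for all } n\geq5 \mbox{ and all } 0<p\leq p_0 .
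\end{equation}
The neighborhood can be taken to be

i) unimodal and symmetric about both axes, if $d=2$;

ii) regular, if $d\geq3$;

iii) a Euclidean ball $\{x\in\Z^d:|x|\leq\rho\}$, with $\rho$ arbitrarily large, if $d\geq34$.
\end{theorem}

Since $0<p_c(N)<p_0$, we obtain at once:

\begin{corollary}\label{c1}
For each of these neighborhoods, monotonicity fails at all times $n\geq5$ throughout the subcritical phase, at the critical point, and in an interval of supercritical values of $p$.
\end{corollary}

The other two models need a different construction.

\begin{theorem}\label{t2}
i) There are a contact process on $\Z^2$ with unimodal kernel, a time $t>0$ and $Y\in\Z$ such that $\tau_t(1,Y)>\tau_t(0,Y)$.

ii) For every $d\geq2$ there are a unimodal kernel on $\Z^d$, regular if $d\geq3$, and $Y\in\Z^{d-1}$ such that oriented bond percolation satisfies $\tau_5(1,Y)>\tau_5(0,Y)$.
\end{theorem}

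In both proofs we arrange that the leading term in the inclusion--exclusion expansion which distinguishes $i=0$ from $i=1$ is negative and is present only for $i=0$. The small graphs that carry this term were suggested by Hollom's example. The difficulty is that in a translation invariant model the steps of a path can be taken in any order. Thus a graph cannot be embedded without all its rearrangements, and these must be shown not to spoil the sign.

Section \ref{sec:bl} contains the lemmas that are common to the two proofs. Theorem \ref{t1} is proved in Section \ref{sec:site} and Theorem \ref{t2} in Section \ref{sec:bond}. The last two sections discuss the scope of the results and give two consequences.

\section{Basic lemmas}\label{sec:bl}

We first work on an abstract lattice, and place it in $\Z^d$ afterwards. A {\em system} consists of
\begin{itemize}
\item a free abelian group $\Gamma_0$ of finite rank, with a homomorphism $\deg:\Gamma_0\to\Z$;
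\item a finite set $S_0\subset\Gamma_0$ of elements of degree one, called {\em steps}, and an element $y$ which is a sum of five steps;
\item for each step $s$, a finitely supported function $f_s:\Z\to[0,1]$ which is nonincreasing in $|i|$ and has $f_s(0)=1$.
\end{itemize}
A step is {\em rigid} if $f_s$ vanishes outside $\{0\}$, and {\em wide} otherwise. We always adjoin one more rigid step $g$ of degree one, and set $\Gamma=\Gamma_0\oplus\Z g$ and $S=S_0\cup\{g\}$.

Let $\Lambda$ be the oriented graph on $\Z\times\Gamma$ with an edge from $(z,w)$ to $(z+i,w+s)$ whenever $f_s(i)>0$. We call it an $s$-edge, and call it rigid or wide according to $s$. For $k\geq0$ and $x\in\{0,1\}$ we study paths from $\bu=(0,0)$ to $\bv=(x,y+kg)$. Paths are always oriented, and go from $\bu$ to $\bv$ unless we say otherwise.

A {\em network} is a subgraph $H$ of $\Lambda$ which is the union of a nonempty family $\mathcal P$ of paths. We then say that $\mathcal P$ covers $H$. Given an event $E_\pi$ for each path $\pi$, let
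\[
\mu(H)=\sum_{\mathcal P\text{ covers }H}(-1)^{|\mathcal P|-1},\qquad
\nu(H)=\sum_{\mathcal P\text{ covers }H}(-1)^{|\mathcal P|-1}P\Big(\bigcap_{\pi\in\mathcal P}E_\pi\Big).
\]
The number $\mu(H)$ is the signed domination of reliability theory \cite{SP}. We need only the following standard facts.

\begin{lemma}\label{l1}
We have $P(\bigcup_\pi E_\pi)=\sum_H\nu(H)$, where the sum is over all networks. If $H$ has $m$ edges, then $|\mu(H)|\leq2^m$.
\end{lemma}

\begin{proof}{Lemma}{l1}
The first statement is the inclusion--exclusion formula. By the same formula, for any set of edges $F$, the sum $\sum_{H\subset F}\mu(H)$ is $1$ if $F$ contains a path and $0$ otherwise. M\"obius inversion over the subsets of the edge set of $H$ gives the bound.
\end{proof}

We will group networks according to their shape. A {\em diagram} $D$ is a finite oriented graph, possibly with multiple edges, whose vertices carry labels in $\Gamma$. It has two distinguished vertices $\bu$ and $\bv$, with labels $0$ and $y+kg$. We require that the label increase by a step along each edge, and that every vertex and edge lie on a path from $\bu$ to $\bv$. Different vertices may have the same label. Forgetting the first coordinates turns a network into a diagram without multiple edges, which we call its shape.

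A {\em placement} of $D$ at $x$ is an integer valued function $z$ on the vertices such that $z(\bu)=0$, $z(\bv)=x$, and
\[
F_e(z):=f_s\big(z(q')-z(q)\big)>0\quad\mbox{for every $s$-edge $e$ from $q$ to $q'$.}
\]
It is {\em injective} if distinct vertices with the same label have distinct values of $z$. A {\em weight} is any function $W$ of the vector $(F_e(z))_e$. Let $M_D^W(x)$ be the sum of $W$ over all placements at $x$, and $I_D^W(x)$ the sum over the injective ones. Each network of shape $D$ arises from exactly $|\mathrm{Aut}\,D|$ injective placements. We call $D$ {\em neutral} if $M^W_D(0)=M^W_D(1)$ for every $W$.

A {\em quotient} of $D$ is a diagram obtained by identifying some vertices with equal labels, keeping all the edges. The {\em reversal} of $D$ is obtained by reversing the edges and replacing each label $w$ by $y+kg-w$. The substitution $z\mapsto x-z$ shows that reversal does not change $M_D^W$.

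\begin{lemma}\label{l2}
The difference $I_D^W-M_D^W$ is a linear combination of the functions $M^W_{D'}$, where $D'$ ranges over the proper quotients of $D$. The coefficients depend only on $D$.
\end{lemma}

\begin{proof}{Lemma}{l2}
Sorting the placements according to which vertices coincide gives $M_D^W=\sum_{D'}I^W_{D'}$, where the sum is over all the identifications, including the trivial one. Now use induction on the number of vertices.
\end{proof}

A set of edges $E_0$ is {\em redundant} if the following holds for $x\in\{0,1\}$: whenever $z(\bu)=0$, $z(\bv)=x$ and $F_e(z)>0$ for all $e\notin E_0$, we have $F_e(z)=1$ for all $e\in E_0$. A {\em route} is a self-avoiding walk from $\bu$ to $\bv$ which may cross edges in either direction. Its {\em net count} $n_s$ is the number of $s$-edges it crosses forwards minus the number it crosses backwards, so that $\sum_sn_ss=y+kg$. The words ``joined'' and ``component'' also ignore orientation.

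\begin{lemma}\label{l3}
If every route meets a given redundant set $E_0$, then $D$ is neutral.
\end{lemma}

\begin{proof}{Lemma}{l3}
Delete $E_0$ and add $1$ to $z$ on the component of $\bv$. This is a bijection from the placements at $0$ to the placements at $1$, and it preserves each $F_e$.
\end{proof}

The next two lemmas transfer a system to $\Z^d$.

\begin{lemma}\label{l4}
There is a homomorphism $\phi:\Gamma_0\to\Z$ such that

i) for each $s\in S_0$, $\phi(s)$ exceeds every point of the support of $f_s$;

ii) $\phi$ is injective on the set of sums of at most five elements of $S_0$;

iii) if $s_1,\dots,s_m\in S_0$ and $\sum_j\phi(s_j)=\phi(y)$, then $m=5$ and $\sum_js_j=y$.
\end{lemma}

\begin{proof}{Lemma}{l4}
Choose a homomorphism $\psi$ which is injective on the finite set in ii), and let $\phi=K\deg+\psi$. For large $K$, statements i) and ii) hold, and $\phi(s)\in(0.99K,1.01K)$ for all $s\in S_0$. This forces $m=5$ in iii), and then ii) applies.
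\end{proof}

Let $\kappa_s>0$ for $s\in S$. We say that a kernel $J$ on $\Z^d$ {\em realizes} the system with these constants if there is a homomorphism $\Phi:\Gamma\to\Z^{d-1}$ with two properties. First, $J(i,\Phi(s))=\kappa_sf_s(i)$ for all $i$ and $s$. Second, for all $k$ and $x$, the map
\[
(z,w)\mapsto\big((z,\Phi(w)),\deg w\big)
\]
is an isomorphism from the union of all paths in $\Lambda$ from $\bu$ to $\bv$ onto the union of all space-time paths between the images of $\bu$ and $\bv$ whose increments lie in the support of $J$.

\begin{lemma}\label{l5}
Let $d\geq2$ and let $L$ be a sufficiently large integer. The system is realized by a unimodal kernel $J$ which is invariant under sign changes, and is regular if $d\geq3$. Its nonzero values are among the numbers $\kappa_sf_s(i)$, and $J(i,0)>0$ for $|i|\leq L$.
\end{lemma}

\begin{proof}{Lemma}{l5}
Extend $\phi$ by $\phi(g)=0$, take $L>3\phi(y)$ and write $n=k+5$. By Lemma \ref{l4}, any $n$ steps whose $\phi$-values add up to $\phi(y)$ have sum $y+kg$. Moreover, a partial sum of such a sequence is determined by its degree and its $\phi$-value. Hence it suffices to check that every increment of a space-time path to the image of $\bv$ has the form $(i,\Phi(s))$, and that $J$ has the right values at these points.

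For $d=2$ let $\Phi=L\deg-\phi$. Put $J(i,\pm\Phi(s))=\kappa_sf_s(i)$, put $J(i,0)=\kappa_g$ for $|i|\leq L$, and let $J$ vanish elsewhere. The second coordinates of the $n$ increments are at most $L$, and their sum is $nL-\phi(y)>(n-1)L$. So they are all positive, as required.

For $d\geq3$ let $\Phi=(L\deg-\phi,\ \phi,\ 2L\deg,\dots,2L\deg)$, and let $J$ be the smallest regular function with $J(i,\Phi(s))\geq\kappa_sf_s(i)$ for all $i$ and $s$. Each increment $\xi$ must have $\xi_j=2L$ for $j\geq4$. Therefore $(|\xi_1|,|\xi_2|,|\xi_3|)$ is bounded coordinatewise by a permutation of $(|i|,L-\phi(s),\phi(s))$, for some $s$ and $i$ with $f_s(i)>0$. In particular $\xi_2+\xi_3\leq L$. Equality must hold, since the total over the $n$ increments is $nL$. By part i) of Lemma \ref{l4}, equality means that $\{\xi_2,\xi_3\}=\{L-\phi(s),\phi(s)\}$. The third coordinates are then nonnegative, and their sum is $\phi(y)<L-\phi(s)$. Thus $\xi_3=\phi(s)$ and $|\xi_1|\leq|i|$. The same argument shows that $J(i,\Phi(s))=\kappa_sf_s(i)$.
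\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec:site}

In this section $\Gamma_0$ has the basis $a_0,a_1,a_2,b_0,b_1,b_2,c_1,c_2,c_3$. These nine elements are rigid steps. Together with $g$ they form a basis of $\Gamma$, and we write $w(s)$ for the coordinates of $w$ in this basis. There are three wide steps,
\[
h_1=a_1+a_2-a_0,\qquad h_2=b_1+b_2-b_0,\qquad h_3=c_1+c_2+c_3-a_0-b_0 .
\]
The corresponding functions $f_s$ are the indicators of $[-2,2]$, $[-42,42]$ and $[-56,56]$. We take $y=h_1+h_2+c_1+c_2+c_3$.

Comparing coordinates, we see that $\sum_sn_ss=y+kg$ if and only if $n_g=k$ and
\begin{equation}\label{e1}
\begin{gathered}
n_{a_1}=n_{a_2}=1-n_{h_1},\qquad n_{b_1}=n_{b_2}=1-n_{h_2},\qquad n_{c_1}=n_{c_2}=n_{c_3}=1-n_{h_3},\\
n_{a_0}=n_{h_1}+n_{h_3}-1,\qquad n_{b_0}=n_{h_2}+n_{h_3}-1 .
\end{gathered}
\end{equation}
So apart from $k$ copies of $g$, the steps of a path are, in some order,
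\begin{itemize}
\item[(I)] $h_1,h_2,c_1,c_2,c_3$; or
\item[(II)] $h_3$, one of the pairs $\{h_1,a_0\}$, $\{a_1,a_2\}$, and one of the pairs $\{h_2,b_0\}$, $\{b_1,b_2\}$.
\end{itemize}

Let the vertices of $\Lambda$ be open independently with probability $p$, and let $T_k(x)$ be the probability that there is an open path from $\bu$ to $\bv$. The theorem will follow from the next proposition.

\begin{proposition}\label{p1}
As $p\to0$, uniformly in $k\geq0$,
\[
T_k(1)-T_k(0)=(k+1)\,p^{k+10}\,\big(48+O(p)\big).
\]
\end{proposition}

We prepare the proof with three lemmas on diagrams. Note first that the set of $h_3$-edges is always redundant. Indeed, each such edge lies on a path whose other edges allow a total displacement of at most $44$. Call an edge {\em short} if it is not an $h_2$-edge or an $h_3$-edge. Call a vertex {\em near} if it is joined to $\bu$ or to $\bv$ by short edges, and {\em far} otherwise.

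\begin{lemma}\label{l31}
Suppose that, for $x\in\{0,1\}$, the constraints on the short edges force $|z|\leq21$ at every near vertex. If $D$ is not neutral, then

i) $\bu$ and $\bv$ are joined by short edges;

ii) there is a route with no $h_3$-edge and with $n_{h_2}=0$, whose number of wide edges is not one.
\end{lemma}

\begin{proof}{Lemma}{l31}
Along a path, the coordinates $w(b_1)$ and $w(c_1)$ increase from $0$ to $1$. The first is raised by $h_2$ and the second by $h_3$. A path through a far vertex has one of these two steps before the vertex and the other after it. So at a far vertex the pair $(w(b_1),w(c_1))$ is $(1,0)$ or $(0,1)$, and we call the vertex early or late accordingly. A short edge at a far vertex leads to a far vertex of the same kind. An $h_2$-edge at an early vertex comes from a vertex with pair $(0,0)$, which is joined to $\bu$ by short edges. An $h_2$-edge at a late vertex goes to a vertex with pair $(1,1)$, which is joined to $\bv$ by short edges.

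If there is a route of rigid edges, both conclusions hold. Otherwise, let $U$ and $V$ be the components of $\bu$ and $\bv$ in the graph of rigid edges. Let $E_0$ consist of the $h_1$-edges between $U$ and $V$, the $h_2$-edges between near vertices, and the $h_3$-edges. Considering these three classes in turn shows that $E_0$ is redundant. By Lemma \ref{l3}, some route avoids $E_0$.

This route enters and leaves each stretch of far vertices through two $h_2$-edges, crossed in opposite directions, and it has no other $h_2$-edges. Hence $n_{h_2}=0$. The vertices just before and just after such a stretch are joined by short edges, which gives i). If the route had exactly one wide edge, that edge would be an $h_1$-edge between $U$ and $V$, and so would belong to $E_0$. This proves ii).
\end{proof}

A {\em bottleneck} is a vertex which is the only one whose label has its degree. Every path passes through it. It is {\em inner} if its label is not in $\Z g\cup(y+\Z g)$.

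\begin{lemma}\label{l32}
A diagram with an inner bottleneck is neutral.
\end{lemma}

\begin{proof}{Lemma}{l32}
Let $\bo$ be the bottleneck. If all paths are of type (II), then $w(c_1)$ changes only along $h_3$-edges, and Lemma \ref{l3} applies. So let $\pi$ be a path of type (I).

Suppose that $\pi$ has some $c_j$ before $\bo$ and another after $\bo$. Then the three $c$-coordinates of the label of $\bo$ are not all equal, so every path is of type (I). The $h_2$-edges are then redundant, and $w(b_1)$ changes only along them. Again Lemma \ref{l3} applies.

Otherwise we may assume, after a reversal, that $c_1,c_2,c_3$ all come after $\bo$ in $\pi$. Any path from $\bu$ to $\bo$, followed by the rest of $\pi$, is of type (I). Hence all paths from $\bu$ to $\bo$ have the same steps, namely copies of $g$ and at least one of $h_1,h_2$. If $h_2$ is among them, then the $h_2$-edges before $\bo$ are redundant and meet every route.

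There remains the case in which these steps are $h_1$ and copies of $g$. Then there is no $h_1$-edge after $\bo$, and every vertex before $\bo$ is joined to $\bu$ or to $\bo$ by $g$-edges. If $\bo$ is joined to $\bv$ by rigid edges, the $h_1$-edges are redundant and meet every route. If it is not, then $\bu$ and $\bv$ are not joined by short edges. At near vertices $z$ takes only the values $0$, $x$ and $z(\bo)\in[-2,2]$, so $D$ is neutral by Lemma \ref{l31}.
\end{proof}

\begin{lemma}\label{l33}
Let $k=0$. Up to isomorphism, exactly $48$ diagrams with ten vertices and no multiple edges fail to be neutral. Each is the shape of exactly one network $H$ for $x=0$ and of none for $x=1$, and $\mu(H)=-1$.
\end{lemma}

\begin{proof}{Lemma}{l33}
Let $D$ be such a diagram. With ten vertices, the hypothesis of Lemma \ref{l31} holds. Take the route provided by part ii). It has at most nine edges, and by (\ref{e1}) it has at least $6+|n_{h_1}|+3|1-n_{h_1}|$. Therefore $n_{h_1}$ is $0$ or $1$.

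Suppose that $n_{h_1}=1$. Seven of the increments of the route are $h_1$, $b_1$, $b_2$, $-b_0$, $c_1$, $c_2$, $c_3$. Since it has at least two wide edges, there are exactly two more increments, either $\pm h_1$ or $\pm h_2$. Thus the route visits every vertex. The form $w(a_0)+w(a_1)$ vanishes on all these increments, and hence on all labels. It does not vanish on $h_3$, so $D$ has no $h_3$-edge. But $D$ has a $b_1$-edge, and a path through that edge is of type (II). This is a contradiction.

Hence $n_{h_1}=0$. The route then passes through all the vertices, say $\bu=q_0,q_1,\dots,q_9=\bv$, and its increments are a permutation of
\[
a_1,\ a_2,\ -a_0,\ c_1,\ c_2,\ c_3,\ -b_0,\ b_1,\ b_2 .
\]
Any other edge of $D$ spans a block of at least two consecutive increments, so it is wide. All three wide steps occur, because the $c_1$-edge lies on a path of type (I) and the $b_1$-edge on a path of type (II). So each of the sets
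\[
\{a_1,a_2,-a_0\},\qquad\{-a_0,c_1,c_2,c_3,-b_0\},\qquad\{-b_0,b_1,b_2\}
\]
is a block of consecutive increments. It follows that the order is the one displayed above, up to permuting $a_1,a_2$, permuting $c_1,c_2,c_3$, permuting $b_1,b_2$, and reading backwards. This gives $2\cdot6\cdot2\cdot2=48$ diagrams. Up to reversal, each consists of the rigid edges
\[
q_0\to q_1\to q_2\leftarrow q_3\to q_4\to q_5\to q_6\leftarrow q_7\to q_8\to q_9
\]
and the wide edges $q_0\to q_3$, $q_2\to q_7$ and $q_6\to q_9$. The labels are distinct, and the only placement is $z\equiv0$, at $x=0$.

This graph has five paths. One is $q_0q_3q_4q_5q_6q_9$. The other four combine one of two ways from $q_0$ to $q_2$ with one of two ways from $q_7$ to $q_9$. A covering family contains the first path, and uses both beginnings and both endings. There are two such families of size three, four of size four and one of size five. So $\mu(H)=2-4+1=-1$.
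\end{proof}

\begin{proof}{Proposition}{p1}
By Lemma \ref{l1}, $T_k(x)=\sum_H\mu(H)p^{|H|}$, where $|H|$ is the number of vertices. Each term depends only on the shape of $H$. Quotients of a diagram with an inner bottleneck also have one. So by Lemmas \ref{l2} and \ref{l32}, the networks with an inner bottleneck contribute equally to $T_k(0)$ and $T_k(1)$.

Call a network a {\em core} if its only bottlenecks are $\bu$ and $\bv$. Let $\Pi_j(x)$ be the sum of $\mu(H)p^{|H|}$ over the cores ending at $(x,y+jg)$. A network with no inner bottleneck consists, in a unique way, of a line of $i$ $g$-edges, a translate of such a core, and a line of $k-i-j$ further $g$-edges. It has the same value of $\mu$ as its core. Therefore
\begin{equation}\label{e2}
T_k(1)-T_k(0)=\sum_{j=0}^k(k-j+1)\,p^{k-j}\big(\Pi_j(1)-\Pi_j(0)\big).
\end{equation}

A core has at least two vertices of each degree $1,\dots,j+4$, and so at least $10+2j$ vertices in all. Since $\Lambda$ has bounded degree, the number of its connected subgraphs with $m$ vertices containing $\bu$ grows at most exponentially in $m$. By Lemma \ref{l1}, so does $|\mu|$. Hence there is an absolute constant $C$ such that, for small $p$, the cores with at least $m$ vertices contribute at most $(Cp)^m$ in absolute value to $\Pi_j(x)$. The terms $j\geq1$ in (\ref{e2}) thus add up to $(k+1)p^k\,O(p^{11})$.

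Now let $j=0$. A core with ten vertices has exactly two of each degree $1,\dots,4$, so every proper quotient of its shape has an inner bottleneck. By Lemmas \ref{l2} and \ref{l32}, a neutral shape of this kind contributes equally to $\Pi_0(0)$ and $\Pi_0(1)$. The $48$ networks of Lemma \ref{l33} are cores, and we conclude that $\Pi_0(1)-\Pi_0(0)=48p^{10}+O(p^{11})$.
\end{proof}

We can now prove the theorem. For part iii) we place the steps on an exposed face of the set of lattice points in a ball. The quadratic function used for this is adapted from the empty sphere description of Delaunay polytopes \cite{DL}.

\begin{proof}{Theorem}{t1}
By Proposition \ref{p1}, there is $p_0>0$ such that $T_k(1)>T_k(0)$ for all $k$ and all $0<p\leq p_0$. If the indicator of $N$ realizes our system with all $\kappa_s=1$, then $\tau_{k+5}(x,\Phi(y+kg))=T_k(x)$, and (\ref{emain}) holds.

Suppose also that $N$ contains $(i,0)$ for all $|i|\leq L$. Divide the first axis into blocks of $\lfloor L/2\rfloor$ sites, and call a block good at a given time if it contains an open site. Every site of a block has an edge to every site of the adjacent blocks at the next time. Two dimensional oriented site percolation has critical value less than one \cite{D}, so $p_c(N)<p_0$ when $L$ is large. Parts i) and ii) now follow from Lemma \ref{l5}. For part iii) it suffices to realize the system by arbitrarily large balls.

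Let $\ell_1,\dots,\ell_{20}$ be the linear forms
\[
w(a_i),\quad w(b_i),\quad w(c_j),\quad w(g),\quad w(a_0)+w(a_i)+w(c_j),\quad w(b_0)+w(b_i)+w(c_j),
\]
where $i=1,2$ and $j=1,2,3$. They take only the values $0$ and $1$ on $S$. If they are all nonnegative at $w\in\Gamma$, then
\[
w-\Big(\min_{i=1,2}w(a_i)\Big)h_1-\Big(\min_{i=1,2}w(b_i)\Big)h_2-\Big(\min_jw(c_j)\Big)h_3
\]
has nonnegative coordinates, so $w$ is a sum of steps. It follows that $Q_0=\sum_j\ell_j(\ell_j-1)$ vanishes on $S$ and is at least $2$ at every other element of degree one.

For an even integer $K$, define the linear map $\Theta:\Gamma\to\Z^{23}$ by
\begin{multline*}
\Theta(w)=\big(K\ell_1(w),\dots,K\ell_{20}(w),\ 2(w(a_1)-w(a_2)),\\
30(w(b_1)-w(b_2)),\ 40(w(c_1)-w(c_2))\big).
\end{multline*}
Identify $\Gamma$ with $\Z^{10}$, and let $\zeta\in\Z^{10}$ have coordinates $\zeta(s)=|\Theta(s)|^2/2$. Since $d\geq34$, we may set
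\[
\Psi(w)=(w-\zeta,\ \Theta(w),\ 0,\dots,0)\in\Z^{d-1}.
\]
Put $\rho_0^2=|\zeta|^2+1$ and $q(i,j)=(i-j)^2-i-j$. For $w$ of degree one, expanding the squares gives $|\Psi(w)|^2=\rho_0^2+K^2Q_0(w)+Q_1(w)$, where
\begin{multline*}
Q_1(w)=\sum_{s\text{ rigid}}w(s)\big(w(s)-1\big)+4\,q\big(w(a_1),w(a_2)\big)\\
+900\,q\big(w(b_1),w(b_2)\big)+1600\,q\big(w(c_1),w(c_2)\big).
\end{multline*}
The function $Q_1$ vanishes on the rigid steps, and its values at $h_1,h_2,h_3$ are $-6$, $-1798$ and $-3196$. The integer parts of the square roots of $6$, $1798$ and $3196$ are $2$, $42$ and $56$. Also $Q_1$ is bounded below. So we can fix $K$ such that, for $w$ of degree one and $i\in\Z$,
\begin{equation}\label{e3}
i^2+|\Psi(w)|^2\leq\rho_0^2\quad\mbox{if and only if}\quad w\in S\mbox{ and }f_w(i)=1 .
\end{equation}

Let $\mathcal V$ be the real span of the vectors $\Psi(s)-\Psi(g)$, $s\in S$. By looking at the first ten coordinates, we see that every integer point of $\Psi(g)+\mathcal V$ is $\Psi(w)$ for some $w$ of degree one. Since $\mathcal V$ is a proper rational subspace, we can choose a nonzero integer vector $\omega$ orthogonal to $\mathcal V$ such that $\langle\omega,Y-\Psi(g)\rangle\neq0$ for each of the finitely many integer points $Y\notin\Psi(g)+\mathcal V$ with $|Y|\leq\rho_0$.

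Take any integer $m>\rho_0^2$, and let $N$ be the ball in $\Z^d$ of radius $\rho=|m\omega+\Psi(g)|$. A point $(i,m\omega+Y)$ lies in $N$ exactly when
\[
2m\langle\omega,Y-\Psi(g)\rangle+i^2+|Y|^2\leq\rho_0^2 .
\]
So the integer $\langle\omega,Y-\Psi(g)\rangle$ is nonpositive on $N$. By (\ref{e3}) and the choice of $\omega$, it vanishes precisely at the points with $Y=\Psi(s)$ and $f_s(i)=1$ for some $s\in S$.

Let $\Phi$ be the homomorphism which equals $m\omega+\Psi$ on elements of degree one. It is injective on the elements of any fixed degree. For a path of $k+5$ increments in $N$ with sum $(x,\Phi(y+kg))$, the inner products above add up to zero, so each of them vanishes. Thus every increment has the form $(i,\Phi(s))$, and $N$ realizes the system. Finally, $\rho\to\infty$ as $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{t2}}\label{sec:bond}

In the other two models a network is weighted by its edges rather than its vertices, and we use a different system. Let $\alpha,\alpha',\beta,\beta',\gamma,A,B$ be a basis of $\Q^7$. The first five elements have degree one and are the wide steps, while $A$ and $B$ have degree two. Let $y=A+B+\gamma$. The rigid steps are
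\begin{gather*}
a=A-\alpha,\qquad a'=A-\alpha',\qquad b=B-\beta,\qquad b'=B-\beta',\\
e_1=\tfrac14(y-\alpha),\qquad e_2=\tfrac14(y-\beta),\qquad e_3=\tfrac13(y-\alpha'-\beta'),
\end{gather*}
and $\Gamma_0$ is the group generated by these twelve steps. Fix an integer $R\geq5$. Give $\alpha,\alpha',\beta,\beta',\gamma$ the ranges $R_s=R,R^2,R^3,R^4,R^5$ respectively, and let
\[
f_s(i)=\min\big\{1,\ (2-|i|/R_s)^+\big\}.
\]
Throughout this section $k=0$, so $g$ plays no role.

Suppose that $\sum_sn_ss=y$ with integer coefficients. Write $m_1=n_{e_1}/4$, $m_2=n_{e_2}/4$ and $m_3=n_{e_3}/3$. Then
\begin{equation}\label{e4}
\begin{gathered}
n_\gamma+m_1+m_2+m_3=1,\qquad n_a+n_{a'}=n_b+n_{b'}=n_\gamma,\\
n_\alpha=n_a+m_1,\quad n_\beta=n_b+m_2,\quad n_{\alpha'}=n_{a'}+m_3,\quad n_{\beta'}=n_{b'}+m_3 .
\end{gathered}
\end{equation}
In particular the $m_j$ are integers. So there are seven kinds of paths. The three kinds of {\em side paths} have the steps
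\[
\{\alpha,e_1,e_1,e_1,e_1\},\qquad\{\beta,e_2,e_2,e_2,e_2\},\qquad\{\alpha',\beta',e_3,e_3,e_3\}.
\]
The four kinds of {\em main paths} consist of $\gamma$, one of the pairs $\{\alpha,a\}$, $\{\alpha',a'\}$, and one of the pairs $\{\beta,b\}$, $\{\beta',b'\}$.

The {\em cost} of a diagram is its number of wide edges, with each $\gamma$-edge counted five times. A diagram is {\em complete} if all seven rigid steps occur in it. Passing to a quotient changes neither cost nor completeness. A {\em piece} is a component of the graph of rigid edges. We let $U$ and $V$ be the pieces containing $\bu$ and $\bv$, and call the other pieces {\em free}. We write $M_D$ and $I_D$ for the sums with the weight $\prod_eF_e$.

\begin{lemma}\label{l41}
Let $D$ be an incomplete diagram of cost at most $9$. Then either $D$ is neutral, or its cost is $9$ and $|M_D(0)-M_D(1)|\leq3/R$.
\end{lemma}

\begin{proof}{Lemma}{l41}
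If all five wide net counts of a route are even, then (\ref{e4}) shows that $m_1,m_2,m_3,n_a,n_{a'},n_b,n_{b'}$ are all odd. This is impossible in an incomplete diagram. Hence $U\neq V$, and
\begin{equation}\label{e5}
\mbox{no free piece has $s$-edges to both $U$ and $V$ for the same $s$.}
\end{equation}

There is at most one $\gamma$-edge, and it is redundant. Call the other wide edges {\em links}. Form the graph whose vertices are the pieces and whose edges are the links between different pieces.

Suppose first that no two free pieces are adjacent in this graph. At each free piece, keep only the links of smallest range among those leading to $U\cup V$. The remaining wide edges form a redundant set, and by (\ref{e5}) this set meets every route. So $D$ is neutral.

This settles the case in which every link starts in $U$ or ends in $V$. In any other case, some main path has both of its links on the same side of the $\gamma$-edge. After a reversal, we may assume that they come before it. Splicing paths at the $\gamma$-edge shows that the same is true of every main path. Let $X$ be the piece in which the $\gamma$-edge starts. The first link of a path starts in $U$, and the second link, if there is one, ends in $X$ or in $V$.

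We may therefore assume that $X$ is free and is adjacent to another free piece. Let $\mathcal K$ consist of $X$ and the free pieces adjacent to it. The free pieces outside $\mathcal K$ are adjacent only to $U$ and $V$, and we treat them as above. If $\mathcal K$ is not adjacent to $V$, we keep all its links, and find that $D$ is neutral. If $X$ has a single neighbor $Z$, we keep the links between $X$ and $Z$ and treat $Z$ as above, with the same conclusion. So assume that $\mathcal K$ is adjacent to $V$ and that $X$ has at least two neighbors.

For each $Z\in\mathcal K\setminus\{X\}$, a link between $Z$ and $X$ is the second link of a path. So there are links $U\to Z\to X$ with different steps. Recall that there are at most four links in all.

We claim that $X$ is adjacent to $V$. If not, some $Z\in\mathcal K\setminus\{X\}$ has a link $Z\to V$. Together with $U\to Z\to X$ this accounts for three links. The fourth must be a link $Z'\to X$ with $Z'\neq Z$. If it is the second link of a path, it is preceded by a link from $U$ to $Z'$. If it is the first, it is followed by a link starting in $X$. Either way there is a fifth link, which proves the claim.

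Let $e$ be a link between $X$ and $V$. It is the second link of a path, so it is preceded by a link $e'$ from $U$ to $X$ or to $V$, with a different step. The links are therefore exactly $U\to Z\to X$, $e$ and $e'$. The cost is $9$, and $X$ and $Z$ are the only free pieces.

Write $f$ for the function attached to $e$, and $r$ for its range. Let $f_1,f_2$ be the functions attached to the two links at $Z$, with ranges $r_1<r_2$. Then
\[
M_D(x)=\sum_iG(i)f(i-x),
\]
where $G=f_1*f_2$ if $e'$ ends in $V$, and $G$ is the product of $f_1*f_2$ with the function attached to $e'$ if $e'$ ends in $X$. Since $G$ and $f$ are even,
\[
M_D(0)-M_D(1)=-\frac12\sum_iG(i)\big(f(i+1)-2f(i)+f(i-1)\big)=\frac{G(r)-G(2r)}{r}.
\]
The range of $e'$ is not $r$, so its function has the same value, $0$ or $1$, at $r$ and at $2r$. The function $f_1*f_2$ is constant on $[0,r_2-2r_1]$ and vanishes from $2r_1+2r_2$ on. So the difference is zero unless $r=r_2$. In that case it is at most $3/R$ in absolute value, because $0\leq G\leq\sum_if_1(i)=3r_1$.
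\end{proof}

\begin{lemma}\label{l42}
A complete network of cost at most $9$ has cost $9$ and lies in $\{0\}\times\Gamma$. In particular it can occur only for $x=0$. It has at least $20$ edges, and there is one with exactly $20$. Each one with $20$ edges has exactly seven paths, the $\gamma$-edge is the third edge of each of its main paths, and $\mu(H)=-1$.
\end{lemma}

\begin{proof}{Lemma}{l42}
Each of $a,a',b,b'$ occurs on some main path. Hence each wide step occurs exactly once, and each wide edge lies on a main path. There are also side paths of all three kinds. Let $w$ be the label at which the $\gamma$-edge starts. It is a partial sum of every main path, so its coordinates along $\alpha,\alpha',\beta,\beta'$ vanish. Thus $w\in\{0,A,B,A+B\}$, and after a reversal we may assume that $w\in\{0,A\}$.

Suppose that $w=0$. Then no wide edge other than the $\gamma$-edge starts at $\bu$. Labels on main paths have an integer $\gamma$-coordinate, so the rigid edges of a side path are consecutive. Each side path therefore begins or ends with a wide edge. It follows that the $\alpha$-edge, the $\beta$-edge, and one of the $\alpha'$-edge and the $\beta'$-edge end at $\bv$. If it is the $\alpha'$-edge, a main path through the $\beta$-edge has two edges ending at $\bv$. If it is the $\beta'$-edge, the same holds for a main path through the $\alpha$-edge. Both are impossible.

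So $w=A$, and the $\gamma$-edge is the third edge of every main path. Say that it goes from the piece $X$ to the piece $X'$. The $\alpha$-edge and the $\alpha'$-edge go from $U$ to $X$, and the $\beta$-edge and the $\beta'$-edge go from $X'$ to $V$. The first side path shows that $X=V$, and the second that $X'=U$. The third then contains two wide edges from $U$ to $V$, so $U=V$. Hence there is only one piece, and the first coordinate vanishes on the whole network.

There are at least $5+4+(4+4+3)=20$ edges. To obtain exactly $20$, take the main paths $(\alpha,a,\gamma,b,\beta)$ and $(\alpha',a',\gamma,b',\beta')$, and the side paths
\[
(\alpha,e_1,e_1,e_1,e_1),\qquad(e_2,e_2,e_2,e_2,\beta),\qquad(\alpha',e_3,e_3,e_3,\beta').
\]
In any complete network of cost $9$ with $20$ edges, a path is determined by its kind. All four kinds of main paths occur, by splicing at the $\gamma$-edge. A covering family contains the three side paths, and uses both beginnings and both endings of the main paths. There are two such families of size five, four of size six and one of size seven. So $\mu(H)=2-4+1=-1$.
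\end{proof}

\begin{proof}{Theorem}{t2}
Let $\varepsilon,t\in(0,1)$. Put $\kappa_\gamma=\varepsilon^5$, and $\kappa_s=\varepsilon$ for the other wide steps.

For part ii), put $\kappa_s=t$ for the rigid steps, take $J$ from Lemma \ref{l5}, and let $Y=\Phi(y)$. Let $E_\pi$ be the event that the image of $\pi$ is open.

For part i), put $\kappa_s=1$ for the rigid steps, and take $\phi$ from Lemma \ref{l4}. Let $J(i,\phi(s))=\kappa_sf_s(i)$ for $s\in S_0$, let $J$ vanish elsewhere, and let $Y=\phi(y)$. By that lemma, the map $(z,w)\mapsto(z,\phi(w))$ identifies the union of the paths from $\bu$ to $\bv$ with the union of the paths in $\Z^2$ from the origin to $(x,Y)$ whose increments lie in the support of $J$. We use the graphical construction \cite{L}, with Poisson arrows on edges and Poisson recovery marks on sites. Let $E_\pi$ be the event that some infection path during $[0,t]$ follows $\pi$.

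In both cases the probability in the theorem is $T(x)=\sum_H\nu(H)$. For a network $H$ of shape $D$, the number $\nu(H)$ is a weight in the sense of Section \ref{sec:bl}. If the cost of $D$ is $c$, then
\begin{equation}\label{e6}
\nu(H)=\varepsilon^c\Big(\nu_D\prod_eF_e+o(1)\Big)\qquad\mbox{as }\varepsilon\to0,
\end{equation}
where $\nu_D$ depends only on $D$ and $t$. For percolation, $\nu_D=\mu(H)t^m$, where $m$ is the number of rigid edges. For the contact process, (\ref{e6}) holds because each wide edge must carry an arrow. To leading order it carries exactly one, at a time uniformly distributed in $[0,t]$.

Let $\Sigma$ be the sum of $\nu_D$ over the complete networks of cost $9$. By Lemma \ref{l42}, this is a finite sum which does not depend on $R$. We claim that $\Sigma<0$ for small $t$. For percolation this is clear, since the networks with $20$ edges dominate.

For the contact process, a network with $m$ edges has $\nu_D=O(t^m)$. Now take one with $20$ edges. Up to an error $O(t^{21})$, we may assume that every edge carries exactly one arrow and that there are no recovery marks. Every covering family requires the same ordering of the arrow times, namely that they increase along all seven paths. This is because the family contains the side paths, and both beginnings and both endings of the main paths, which meet at the $\gamma$-edge. Let $\sigma>0$ be the probability of this ordering for independent uniform times. Then $\nu_D=\mu(H)\sigma t^{20}+O(t^{21})$, and the claim follows. We fix $t$ with $\Sigma<0$.

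By Lemmas \ref{l2} and \ref{l41}, the incomplete networks of cost at most $8$ contribute equally to $T(0)$ and $T(1)$. A network of cost $9$ has at most ten pieces. The vertices of a piece have distinct labels, taken from a fixed finite set. So its shape belongs to a finite list which does not depend on $R$. By Lemmas \ref{l2} and \ref{l41} again, $I_D(1)-I_D(0)=O(1/R)$ for each incomplete shape on this list. For fixed $R$, the networks of cost at least $10$ contribute $O(\varepsilon^{10})$. Using (\ref{e6}), we obtain
\[
\liminf_{\varepsilon\to0}\ \varepsilon^{-9}\big(T(1)-T(0)\big)\geq-\Sigma-C/R,
\]
where $C$ does not depend on $R$. We take $R$ large and then $\varepsilon$ small.
\end{proof}

\section{Extensions and limitations}\label{sec:ext}

The value of the recovery rate played no part in the proof of Theorem \ref{t2}, so it may be replaced by any number $\delta\geq0$. The kernel in part i) vanishes unless the second coordinate is positive. We may therefore add arbitrary unimodal rows to it above the row $Y$ without changing $\tau_t(\cdot,Y)$. In particular, the contact process can be made to survive.

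The examples have limitations. In discrete time, the points at which monotonicity fails lie at or near the edge of the region that can be reached from the origin. The kernel of our contact process is not symmetric in the second coordinate. Most importantly, the proofs use steps whose ranges in the first coordinate are very different. They say nothing about nearest neighbor models, about neighborhoods which are cubes, or about the conjecture for unoriented percolation, and all these cases remain open. They do show that a proof for one of the oriented cases must use more than translation invariance, the symmetries of the lattice and the convexity of the neighborhood.

\section{Applications}\label{sec:app}

The monotonicity theorem is deduced in \cite{AG} from a conditional inequality (Lemma 6.1 there): given that a site is reached, the probability that a site to its left is also reached does not increase when the starting point moves to the right. We now see that this inequality is also lost. Let $A_{x,i}$ be the event that there is an open path from the site $(x,0)$ at time $0$ to the site $(i,Y_n)$ at time $n$.

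\begin{corollary}\label{c2}
In the setting of Theorem \ref{t1}, for all $n\geq5$ and $0<p\leq p_0$,
\[
P(A_{1,0}\mid A_{1,1})>P(A_{0,0}\mid A_{0,1}).
\]
\end{corollary}

\begin{proof}{Corollary}{c2}
The reflection $i\mapsto1-i$ shows that $A_{1,0}\cap A_{1,1}$ and $A_{0,0}\cap A_{0,1}$ have the same probability, which is positive. The two conditioning events have probabilities $\tau_n(0,Y_n)$ and $\tau_n(1,Y_n)$ respectively, so (\ref{emain}) gives the result.
\end{proof}

There is also a consequence for first passage percolation. Give the oriented edge from $x$ to $x'$ in $\Z^2$ an exponential passage time of rate $J(x'-x)$, independently for different edges.

\begin{corollary}\label{c3}
For some unimodal kernel $J$ and some $Y\in\Z$, the passage time from the origin to $(1,Y)$ does not stochastically dominate the passage time from the origin to $(0,Y)$.
\end{corollary}

\begin{proof}{Corollary}{c3}
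When the recovery rate is zero, $\tau_t(x)$ is the probability that the passage time from the origin to $x$ is at most $t$. Apply part i) of Theorem \ref{t2} with $\delta=0$.
\end{proof}

\end{document}
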